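\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\La}{\varLambda}
\newcommand{\dens}{\underline{d}}
\newcommand{\fact}[1]{\par\smallskip\noindent{\bf Fact #1.}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Positivity of weights in higher dimensions]
{Positivity of weights in higher dimensions: Linear repetitivity versus periodic tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that positivity of weights does not imply linear repetitivity for
non-periodic Delone sets in any dimension $N\geq2$. In fact, it puts no upper
bound on the repetitivity function. This answers a question of Besbes,
Boshernitzan and Lenz. We prove that the only obstruction is the presence of
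thick periodic tubes, and obtain a characterization of linear repetitivity for
all Delone sets. Finally, positivity of weights forces a non-periodic Delone set
to be uniquely ergodic if and only if $N\leq2$.
\end{abstract}

\maketitle

\section{Introduction}

A Delone set is linearly repetitive (LR) if each of its patches of radius $R$
can be found within distance $O(R)$ of every point. Lagarias/Pleasants \cite{LP}
proposed this property as a model of perfect aperiodic order, and Durand
\cite{Du} studied its counterpart for subshifts. In $\R^N$ it implies that every
patch of radius $R$ has lower frequency at least $cR^{-N}$. The latter property
is known as positivity of weights (PW).

For one-dimensional subshifts the two properties are equivalent, by a result of
Boshernitzan reported in \cite{BBL}. Besbes, Boshernitzan and Lenz
\cite[Theorem~2]{BBL} proved that a non-periodic Delone set in $\R^N$ satisfies
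(LR) if and only if it satisfies both (PW) and a condition (U), which bounds the
distortion of the Voronoi cells of all locater sets. They asked whether (U) can
be omitted \cite[Remark~5]{BBL}. This has since been confirmed for polytopal cut
and project sets, in increasing generality, by Haynes/Koivusalo/Walton
\cite{HKW}, Koivusalo/Walton \cite{KW} and Walton \cite[Theorem~4.12]{Wal}. The
general case is recorded as open in \cite[Section~6]{KW}. We address three
questions.

\smallskip
Q1: What exactly has to be added to (PW) in order to obtain (LR)?

\smallskip
Q2: Does (PW) alone imply (LR) for non-periodic Delone sets, or at least some
bound on the repetitivity function?

\smallskip
Q3: Does (PW) alone imply unique ergodicity for such sets, as (LR) does?

\smallskip
Theorem \ref{thm:lr} answers Q1. Condition (U) can be replaced by the weaker
requirement that there are no infinite tubes on which the set is periodic with a
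period arbitrarily short compared to the radius. The theorem does not assume
non-periodicity. Theorem \ref{thm:ex} shows that such tubes do occur under (PW),
and that the answer to both parts of Q2 is negative in every dimension
$N\geq2$. Theorem \ref{thm:ue} shows that the answer to Q3 is positive precisely
for $N\leq2$. Thus, for non-periodic sets, (PW) gives linear repetitivity on the
line, unique ergodicity but not linear repetitivity in the plane, and neither
property from dimension three on.

Several ideas are taken from earlier work. Counting disjoint shells at many
scales is Boshernitzan's idea, as used in \cite[Lemma~4.5]{BBL}. Passing from
local to global periods in the plane is a theme of the work on Nivat's conjecture
\cite{EKM,QZ}. It is known from the same subject that in dimension three two
differently directed periodic structures can avoid each other \cite{Cas,ST}, and
our three-dimensional example exploits this. The positive part of
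Theorem \ref{thm:ue} is a planar version of Boshernitzan's criterion \cite{Bos},
and its averaging step follows one-dimensional arguments as in \cite{DL,Len}.

\section{Notation and results}\label{Notation}

We write $\|\cdot\|$ for the Euclidean norm on $\R^N$, $|\cdot|$ for Lebesgue
measure and $\sharp$ for cardinality. The closed ball with center $p$ and radius
$R$ is $B_R(p)$, and $B_R=B_R(0)$. A set $\La\subset\R^N$ is a {\em Delone set} if
\[
r_{pack}(\La):=\tfrac12\inf_{x\neq y\in\La}\|x-y\|>0,\qquad
r_{cov}(\La):=\sup_{p\in\R^N}\operatorname{dist}(p,\La)<\infty .
\]
A {\em ball pattern} is a pair $P=(x,R)$ with $x\in\La$ and $R>0$. Its radius is
$r(P)=R$, its {\em patch} is $(\La-x)\cap B_R$, and its {\em locater set} is
\[
L_P=\{y\in\La\colon (\La-y)\cap B_R=(\La-x)\cap B_R\}.
\]
The set $\La$ has {\em finite local complexity} (FLC) if there are finitely many
patches of each radius. Its {\em repetitivity function} is the non-decreasing
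function $M_\La(R)=\sup_{x\in\La}r_{cov}(L_{(x,R)})$, and $\La$ is {\em linearly
repetitive} if
\begin{equation}\tag{LR}
\sup_{R\geq1}M_\La(R)/R<\infty .
\end{equation}

The {\em lower density} of a uniformly discrete set $\Gamma$ is
\[
\dens(\Gamma)=\liminf_{|C|\to\infty}\frac{\sharp(\Gamma\cap C)}{|C|}.
\]
Here and below $C$ runs over all axis-parallel cubes, with arbitrary centers. The
{\em weight} of $P$ is $\nu(P)=\dens(L_P)\,|B_{r(P)}|$. This agrees with the
definition in \cite{BBL}, since copies of $P$ near the boundary of $C$ are
negligible. {\em Positivity of weights} is the condition
\begin{equation}\tag{PW}
\inf_{r(P)\geq1}\nu(P)>0 .
\end{equation}
Under (PW) every locater set is a Delone set. Moreover (FLC) holds, because
distinct patches of a given radius $R\geq 1$ have disjoint locater sets whose
lower densities are bounded away from zero. In particular, $M_\La$ is finite.

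Let $\Pi=\{v\colon\La+v=\La\}$ be the discrete group of periods of $\La$, and let
$E$ be its linear span. We call $k=\dim E$ the {\em period rank} of $\La$, so
that $\La$ is {\em non-periodic} if $k=0$. Periods increase all weights, and the
appropriate form of (PW) for period rank $k$ is
\begin{equation}\tag{PW$_k$}
w:=\inf_{r(P)\geq1}\nu(P)/r(P)^k>0 .
\end{equation}
Thus (PW$_0$) is (PW).

Let $\chi$ be the indicator function of $\La$. We say that $v$ is a {\em period
on} a set $Q\subset\R^N$ if
\[
\chi(p-v)=\chi(p)=\chi(p+v)\qquad\text{for all }p\in Q .
\]
Let $x\in\La$, $v\neq0$ and $\rho>0$. If $v$ is a period on $x+\R v+B_\rho$, we
call this set a {\em periodic tube} through $x$ of {\em thickness} $\rho/\|v\|$.
The tube is {\em transversal} if $v\notin E$, which is automatic when $\La$ is
non-periodic. Our condition is the following.
\begin{equation}\tag{T}
\text{The transversal periodic tubes of $\La$ have bounded thickness.}
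\end{equation}

\begin{theorem}\label{thm:lr}
Let $\La\subset\R^N$ be a Delone set of period rank $k$. Then $\La$ satisfies
{\em (LR)} if and only if it satisfies {\em (PW$_k$)} and {\em (T)}.
\end{theorem}

For comparison we recall condition (U), for sets whose locater sets are all
Delone sets. For $y\in L_P$ let $V_y$ be the Voronoi cell of $y$ with respect to
$L_P$. Let $r_{in}(V_y)$ and $r_{out}(V_y)$ be the radii of the largest ball
around $y$ contained in $V_y$ and of the smallest ball around $y$ containing
$V_y$. The condition reads
\begin{equation}\tag{U}
\sup_{P}\,\sup_{y\in L_P}\ r_{out}(V_y)/r_{in}(V_y)<\infty .
\end{equation}

\begin{remark}
By Proposition \ref{prop:U}, (U) by itself implies (T). So Theorem \ref{thm:lr}
strengthens the implication from (PW) and (U) to (LR) in \cite{BBL}. For $N=1$
there are no transversal tubes, which explains Boshernitzan's result. There are
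no periodic tubes at all if $\La$ contains no progression $x+\Z v$ with
$v\neq0$. This is the case for the non-periodic Euclidean cut and project sets of
\cite{HKW,KW,Wal}, where the internal component of $v$ would have to vanish.
\end{remark}

Neither (T) nor (U) can be omitted.

\begin{theorem}\label{thm:ex}
Let $N\geq2$ and let $\varphi\colon[1,\infty)\to\R$ be any non-decreasing
function. There is a non-periodic Delone set $\La\subset\R^N$ which satisfies
{\em (PW)} and has $M_\La(R)\geq\varphi(R)$ for all $R\geq49$. In particular,
{\em (PW)} does not imply {\em (LR)}.
\end{theorem}

We say that $\La$ has {\em uniform frequencies} if
$\lim_{|C|\to\infty}\sharp(L_P\cap C)/|C|$ exists for every ball pattern $P$. For
sets with (FLC) this is equivalent to unique ergodicity of the associated
dynamical system \cite[Theorem~2.7]{LMS}. Every linearly repetitive Delone set
has uniform frequencies \cite{LP}.

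\begin{theorem}\label{thm:ue}
{\em (a)} For $N\leq2$, every non-periodic Delone set in $\R^N$ satisfying
{\em (PW)} has uniform frequencies.

{\em (b)} For every $N\geq3$ there is a non-periodic Delone set in $\R^N$ which
satisfies {\em (PW)} and does not have uniform frequencies.
\end{theorem}

Section \ref{local} contains the geometric tools. Theorem \ref{thm:lr} is proved
in Section \ref{lr} and Theorem \ref{thm:ue}(a) in Section \ref{plane}. The
examples for Theorems \ref{thm:ex} and \ref{thm:ue}(b) are constructed in
Section \ref{layered}.

\section{Local periods}\label{local}

In this section we fix a Delone set $\La\subset\R^N$ and a scale $r>0$. A vector
is {\em short} if its norm is at most $r$. For $x\in\R^N$ let $W(x,\rho)$ be the
linear span of the short periods on $B_\rho(x)$. For $x,y\in\R^N$ write
$x\sim_\rho y$ if $(\La-x)\cap B_\rho=(\La-y)\cap B_\rho$.

Two properties will be used freely. Enlarging the ball can only decrease $W$. If
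$x\sim_{\rho+r}y$, then $B_\rho(x)$ and $B_\rho(y)$ have the same short periods.
We also note that, for a ball pattern $Q=(x,\rho+r)$,
\begin{equation}\label{eq:close}
y,y'\in L_Q,\quad\|y'-y\|\leq r\qquad\Longrightarrow\qquad y'-y\in W(x,\rho).
\end{equation}
Indeed, $v=y'-y$ satisfies $\chi(p+v)=\chi(p)$ on $B_{\rho+r}(y)$. Hence it is a
period on $B_\rho(y)$, and therefore on $B_\rho(x)$.

\begin{lemma}\label{lem:path}
Let $v_1,\dots,v_d$ be linearly independent short periods on $B_{\rho+s+Nr}(y)$.
If $u=\sum m_iv_i$ with $m_i\in\Z$ and $\|u\|\leq s$, then $y+u\sim_\rho y$.
\end{lemma}

\begin{proof}
As $t$ runs through $[0,1]$, the points $\sum\lfloor tm_i\rfloor v_i$ trace a
path from $0$ to $u$ with steps $\pm v_i$, if simultaneous jumps are performed
one after another. Each vertex is within $Nr$ of some $tu$, so the path stays in
$B_{s+Nr}$. For $p\in B_\rho(y)$, the function $\chi$ is therefore constant on
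the vertices of the path translated by $p$.
\end{proof}

The next lemma says that a patch whose periods cannot be lost by enlarging it
must repeat along a whole affine subspace.

\begin{lemma}\label{lem:prop}
Let $x\in\R^N$ and $V=W(x,\rho)$. Assume that $\dim W(y,\rho+4Nr)\geq\dim V$
whenever $y\sim_{\rho+r}x$. Then every $p\in x+V$ is within distance $Nr$ of a
point $y$ with $y\sim_{\rho+r}x$.
\end{lemma}

\begin{proof}
Suppose that $y\in x+V$, $y\sim_{\rho+r}x$ and $\|p-y\|>Nr$. We have
$W(y,\rho+4Nr)\subset W(y,\rho)=V$, with equality by assumption. So $V$ has a
basis of short periods on $B_{\rho+4Nr}(y)$. Let $p'$ be the point of the segment
$[y,p]$ at distance $Nr$ from $y$. Rounding the coordinates of $p'-y$ gives an
integer combination $u$ of the basis with $\|y+u-p'\|\leq Nr/2$. Then
$\|u\|\leq3Nr/2$, and Lemma \ref{lem:path} yields $y+u\sim_{\rho+r}y$. The point
$y+u$ lies in $x+V$ and is closer to $p$ than $y$ by at least $Nr/2$. Starting
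from $y=x$, finitely many such steps prove the claim.
\end{proof}

\begin{prop}\label{prop:tube}
Let $x_1\in\La$, $\theta>0$ and $\kappa=\theta+N+4N^2+1$. There is an $x\in\La$
with $x\sim_{\theta r}x_1$ such that either $W(x,(\kappa-1)r)\subset E$, or a
transversal periodic tube of thickness at least $\theta$ passes through $x$.
\end{prop}

\begin{proof}
Let $A=\{x\colon x\sim_{\theta r}x_1\}\subset\La$. For $0\leq j\leq N$ put
\[
\rho_j=(\theta+N+4Nj)\,r,\qquad d_j=\min_{x\in A}\dim W(x,\rho_j).
\]
Note that $\rho_N=(\kappa-1)r$. Assume that $W(x,\rho_N)\not\subset E$ for all
$x\in A$. Then $N\geq d_0\geq\dots\geq d_N\geq1$, so $d_j=d_{j+1}$ for some
$j<N$. Choose $x\in A$ such that $V=W(x,\rho_j)$ has dimension $d_j$. As
$V\not\subset E$, there is a short period $v\notin E$ on $B_{\rho_j}(x)$.

Every $y\sim_{\rho_j+r}x$ belongs to $A$, so Lemma \ref{lem:prop} applies with
$\rho=\rho_j$. For each such $y$ the vector $v$ is a period on $B_{\rho_j}(y)$.
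By the lemma these balls cover $x+V+B_{\rho_j-Nr}$, which contains
$x+\R v+B_{\theta r}$.
\end{proof}

In the plane more is true, because non-parallel lines intersect.

\begin{prop}\label{prop:plane}
Let $\La\subset\R^2$ be a non-periodic Delone set with {\em (FLC)} and let
$r\geq2r_{cov}(\La)$. Then there is a ball pattern $Q$ of radius $17r$ such that
distinct points of $L_Q$ are more than $r$ apart.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eq:close}, $W(x,16r)\neq\{0\}$ for all $x\in\La$, and hence
\begin{equation}\label{eq:all}
W(y,15r)\neq\{0\}\qquad\text{for all }y\in\R^2 .
\end{equation}
We will find a nonzero period of $\La$. Let
$Z=\{y\in\R^2\colon\dim W(y,7r)=1\}$.

\fact1 The line $W(y,7r)$ is the same for all $y\in Z$.

\smallskip
Suppose $y,y'\in Z$ give different lines $V,V'$, and let $p$ be the common point
of $y+V$ and $y'+V'$. By \eqref{eq:all}, Lemma \ref{lem:prop} applies with
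$\rho=7r$. It gives $y_1\in B_{2r}(p)$ with $W(y_1,7r)=V$, so that
$W(p,9r)\subset V$. Likewise $W(p,9r)\subset V'$. This contradicts \eqref{eq:all}.

\fact2 If $y\notin Z$, every short period $v$ on $B_r(y)$ is a period on
$B_{2r}(y)$.

\smallskip
There are two independent short periods on $B_{7r}(y)$. Given $p\in B_{2r}(y)$,
choose an integer combination $u$ of them with $\|p-y-u\|\leq r$. Then
$\|u\|\leq3r$, and $y+u\sim_{2r}y$ by Lemma \ref{lem:path}. So $v$ is a period on
$B_r(y+u)$, which contains $p$.

\smallskip
By Fact 2, a short period on $B_{2r}(y')$ is also a period on $B_{2r}(y)$
whenever $y\notin Z$ and $\|y-y'\|\leq r$. If $Z$ is empty, a nonzero short
period on $B_{2r}$ thus spreads over the plane, and we are done. Otherwise let
$V$ be the line from Fact 1, and rotate so that $V=\R\times\{0\}$. Every point
can be reached from $Z$ by steps of length at most $r$ without returning to $Z$.
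Hence every ball $B_{2r}(y)$ has a nonzero short period in $V$.

\fact3 A short vector $v\in V$ which is a period on a closed horizontal segment
$I$ of length $r$ is a period on the line containing $I$.

\smallskip
Let $y$ be the midpoint of $I$, let $I'$ be the horizontal segment of length $2r$
with midpoint $y$, and let $u\in V$ be a nonzero short period on $B_{2r}(y)$. Any
$p\in I'$ can be moved to a point $p'\in I$ by steps $\pm u$ inside $I'$. The
translates of this path by $0$ and $\pm v$ lie in $B_{2r}(y)$. So
$\chi(p+e)=\chi(p'+e)$ for $e\in\{0,\pm v\}$, and $v$ is a period on $I'$.
Iteration gives Fact 3.

\smallskip
Consequently each strip $H_j=\R\times[(j-1)r,(j+1)r]$, $j\in\Z$, has a nonzero
short period $v_j\in V$. Since $r\geq2r_{cov}(\La)$, the strip $H_j\cap H_{j+1}$
contains a point $x\in\La$, and then $x+\Z v_j+\Z v_{j+1}\subset\La$. By uniform
discreteness $v_j$ and $v_{j+1}$ are rational multiples of each other. By (FLC)
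the $v_j$ take only finitely many values. So they have a common nonzero integer
multiple, and this is a period of $\La$.
\end{proof}

\section{Linearly repetitive Delone sets}\label{lr}

We first compare (U) with (T), and then prove the two directions of
Theorem~\ref{thm:lr}.

\begin{prop}\label{prop:U}
Condition {\em (U)} implies {\em (T)}.
\end{prop}

\begin{proof}
Let $v\notin\Pi$ be a period on $B_\rho(x)$, where $x\in\La$ and $\rho\geq5s$ with
$s=\|v\|$. The points at which $v$ fails to be a period form a non-empty subset
of $\La+\{0,\pm v\}$. Let $p$ be such a point closest to $x$, and put
$t=\|p-x\|>\rho$ and $P=(x,t-s)$. Then $x+v\in L_P$. For every $y\in L_P$ the
vector $v$ is a period on $B_{t-2s}(y)$, so $\|y-p\|>t-2s$.

Let $m=(x+p)/2$ and choose $y\in L_P$ with $m\in V_y$. Then
$t/2-2s\leq\|y-m\|\leq t/2$, and the parallelogram law gives
\[
\|y-x\|^2=2\|y-m\|^2+\tfrac12t^2-\|y-p\|^2\leq t^2-(t-2s)^2\leq4ts .
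\]
So another point of $L_P$ lies within $2\sqrt{ts}$ of $y$, namely $x$, or $x+v$
if $y=x$. Hence $r_{in}(V_y)\leq\sqrt{ts}$, while $r_{out}(V_y)\geq t/2-2s$. By
(U), the ratio $t/s$ is bounded, and so is $\rho/s$.
\end{proof}

The argument for (T) in the next proposition is the standard one of \cite{Sol}.

\begin{prop}\label{prop:nec}
Condition {\em (LR)} implies {\em (PW$_k$)} and {\em (T)}.
\end{prop}

\begin{proof}
Let $M_\La(R)\leq cR$ and $\sharp(\Pi\cap B_R)\geq c'R^k$ for all $R\geq1$, where
$c,c'>0$. Let $r(P)=R\geq1$. Since $L_P$ is $\Pi$-invariant, every open cube of
sidelength $3(c+1)R$ contains at least $c'R^k$ points of $L_P$. This gives
(PW$_k$).

Next, let $x+\R v+B_\rho$ be a periodic tube and put $R=\max(1,\|v\|)$. Suppose
that $\rho\geq cR$. For every $y\in\La$ there is a
$y'\in L_{(y,R)}\cap B_\rho(x)$. Then $y'\pm v\in\La$, and so $y\pm v\in\La$. Thus
$v\in\Pi$. A transversal tube therefore has $\rho<c\max(1,\|v\|)$. As
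$x+v\in\La$, we also have $\|v\|\geq2r_{pack}(\La)$, and (T) follows.
\end{proof}

The converse holds pattern by pattern.

\begin{prop}\label{prop:suf}
Assume {\em (PW$_k$)} and let $\theta\geq3$. There is a constant $c$, depending
only on $\theta$, $N$, $k$, $w$ and $r_{pack}(\La)$, with the following property.
If $r(P)\geq1$ and no transversal periodic tube of thickness at least $\theta$
passes through a point of $L_P$, then $r_{cov}(L_P)\leq c\,r(P)$.
\end{prop}

\begin{proof}
Put $R=r(P)$ and $\delta(p)=\operatorname{dist}(p,L_P)$. The sets
\[
G_i=\{p\colon\tfrac34\,2^iR\leq\delta(p)\leq\tfrac54\,2^iR\},\qquad i=0,1,2,\dots,
\]
are pairwise disjoint. Fix $i$ such that $r:=2^iR<r_{cov}(L_P)$. We bound the
density of $G_i$ from below.

By continuity there are $p\in\R^N$ and $x_1\in L_P$ with
$\delta(p)=\|p-x_1\|=r$. If $y\sim_{3r}x_1$, then
$(L_P-y)\cap B_{2r}=(L_P-x_1)\cap B_{2r}$, because $R\leq r$. Hence
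\begin{equation}\label{eq:hole}
y\sim_{3r}x_1\quad\Longrightarrow\quad y\in L_P\ \text{ and }\
B_{r/4}(y+p-x_1)\subset G_i .
\end{equation}
Apply Proposition \ref{prop:tube} at scale $r$. The resulting point $x$ lies in
$L_P$, so the tube alternative is excluded and $W(x,(\kappa-1)r)\subset E$. Put
$Q=(x,\kappa r)$. Then \eqref{eq:hole} applies to all $y\in L_Q$.

Consider those $y\in L_Q$ for which $B_{r/4}(y+p-x_1)$ contains a given point.
By \eqref{eq:close} they lie in a single translate of $E$. Their mutual distances
are between $2r_{pack}(\La)$ and $r/2$. Comparing $k$-dimensional volumes and
using $r\geq1$, we see that there are at most $br^k$ of them, where
$b=(1+1/r_{pack}(\La))^k$. Therefore
\[
\liminf_{|C|\to\infty}\frac{|G_i\cap C|}{|C|}\geq
\frac{\dens(L_Q)\,|B_{r/4}|}{b\,r^k}
=\frac{\nu(Q)}{(4\kappa)^N\,b\,r^k}\geq\frac{w}{(4\kappa)^N\,b}.
\]
As the $G_i$ are disjoint, at most $m=(4\kappa)^Nb/w$ indices $i\geq0$ satisfy
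$2^iR<r_{cov}(L_P)$. So we may take $c=2^m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lr}]
One direction is Proposition \ref{prop:nec}. For the other, use (T) to choose
$\theta\geq3$ larger than the thickness of every transversal periodic tube. Then
Proposition \ref{prop:suf} applies to all ball patterns of radius at least $1$.
\end{proof}

\section{Uniform frequencies in the plane}\label{plane}

\begin{proof}[\bf Proof of Theorem \ref{thm:ue}(a)]
For $N=1$ the set is linearly repetitive by Theorem \ref{thm:lr}, and the claim
follows from \cite{LP}. Let $N=2$ and fix a ball pattern $P$. Let $a$ and $b$ be
the lower and the upper limit of $\sharp(L_P\cap C)/|C|$ as $|C|\to\infty$. Given
$\varepsilon>0$, choose $r\geq\max(1,r(P),2r_{cov}(\La))$ so large that
\[
g(p):=r^{-2}\,\sharp\big(L_P\cap(p+[0,r]^2)\big)\in[a-\varepsilon,b+\varepsilon]
\qquad\text{for all }p\in\R^2 .
\]
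By Fubini's theorem, $\int_Cg=\sharp(L_P\cap C)+o(|C|)$ as $|C|\to\infty$.

Let $Q$ be given by Proposition \ref{prop:plane}. The discs $B_{r/2}(y)$,
$y\in L_Q$, are pairwise disjoint. By (PW), those contained in $C$ have total
area at least $(c-o(1))|C|$, where $c=w/34^2$ does not depend on $r$. For
$t\in B_{r/2}$ the value $g(y+t)$ is determined by $(\La-y)\cap B_{3r}$. Hence $g$
has the same mean value $\gamma$ on all these discs.

Integrate the non-negative function $g-a+\varepsilon$ over a sequence of cubes
along which the density of $L_P$ tends to $a$, and keep only the contribution of
the discs. This gives $\varepsilon\geq c(\gamma-a+\varepsilon)$. The same argument
for $b+\varepsilon-g$, with cubes along which the density tends to $b$, gives
$\varepsilon\geq c(b+\varepsilon-\gamma)$. Adding, we obtain
$b-a\leq2\varepsilon/c$. Hence $a=b$.
\end{proof}

\begin{remark}
This proof, including the verification of (FLC), needs the lower bound on weights
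only along an unbounded set of radii. So a non-periodic Delone set in the plane
has uniform frequencies as soon as
$\limsup_{R\to\infty}\inf_{r(P)=R}\nu(P)>0$. This is the planar analogue of the
condition in \cite{Bos}.
\end{remark}

\section{Layered Delone sets}\label{layered}

Both examples are stacks of periodic layers, arranged by a sequence of
substitutions on growing alphabets. We describe the common part first. Let
$N\in\{2,3\}$ and let $q\geq3$ be odd.

A {\em block of generation} $n\geq0$ is a set of $q^n$ consecutive integers whose
center is a multiple of $q^n$. For $n\geq1$ it is the union of $q$ blocks of
generation $n-1$, its {\em children}. A block is {\em principal} if it is not the
middle child of its parent. Every nonzero integer is the center of exactly one
principal block. The blocks with center $0$ exhaust $\Z$.

Suppose we are given finite alphabets $A_n\ni0$ for $n\geq0$, maps
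$\sigma_n\colon A_n\to A_{n-1}^{\,q}$ for $n\geq1$, and distinct letters
$a_n^1,\dots,a_n^{N-1}\in A_n$ for each $n\geq1$. We require that the middle letter of
$\sigma_n(0)$ is $0$ and that the middle letter of $\sigma_{n+1}(a_{n+1}^i)$ is
$a_n^i$. Give the label $0$ to all blocks with center $0$. If a block of
generation $n$ has label $s$, label its children from left to right by the word
$\sigma_n(s)$. This labels all blocks consistently.

We define $S\subset\Z^{N-1}\times\Z$ through its layers
$S_z=\{x\colon(x,z)\in S\}$. If the height $z$ is the center of a principal block
of generation $n\geq1$ with label $a_n^i$, put
\[
S_z=\{x\in\Z^{N-1}\colon q^n\text{ divides }x_i\}
\]
and call this a layer of {\em type} $(n,i)$. All other layers are empty. The
associated Delone set is
\[
\La_S=\Z^N\cup(S+\tfrac14e_1),
\]
where $e_1,\dots,e_N$ is the standard basis. A {\em window of order} $n\geq1$ is
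an integer translate $J$ of $\{1,\dots,q^{n-1}\}^N$. Its set of occurrences is
\[
O(J)=\{u\in\Z^N\colon(S-u)\cap J=S\cap J\}.
\]

\begin{lemma}\label{lem:code}
{\em (a)} If layers of all types occur, then $\La_S$ is non-periodic.

{\em (b)} If there is a $c>0$ with $\dens(O(J))\geq c\,q^{-nN}$ for all $n$ and all
windows $J$ of order $n$, then $\La_S$ satisfies {\em (PW)}.

{\em (c)} The points of $S$ in layers of type $(n,1)$ form a union of locater
sets of ball patterns of radius $q^n+1$.
\end{lemma}

\begin{proof}
A point $y\in\La_S$ lies in $\Z^N$ if and only if $y-\frac14e_1\notin\La_S$. A
point $y\in\Z^N$ lies in $S$ if and only if $y+\frac14e_1\in\La_S$. A point
$y\in S$ lies in a layer of type $(n,1)$ if and only if the least $m>0$ with
$y+me_1\in S$ is $q^n$. This proves (c).

It also shows that a period $u$ of $\La_S$ is an integer period of $S$. Such a $u$
maps each layer of type $(n,i)$ to a layer of the same type, so $q^n$ divides
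both $u_i$ and $u_N$. This proves (a).

Finally, a patch of radius $R\geq1$ with center $x$ or $x+\frac14e_1$, where
$x\in\Z^N$, is determined by $S$ on a window of order $n$ as soon as
$q^{n-1}\geq5R$. Its locater set then contains a translate of $O(J)$. The least
such $n$ satisfies $q^n\leq5q^2R$, which gives~(b).
\end{proof}

The heights of a window of order $n$ lie in the union of two consecutive blocks
of generation $n$. We fix two such blocks and call their labels the {\em label
pair} of the window.

\begin{lemma}\label{lem:window}
Let $J$ be a window of order $n$. Let $I,I'$ be consecutive principal blocks of
generation $n$ which carry the label pair of $J$. Let
$\alpha_1,\dots,\alpha_{N-1}\geq0$ be integers such that every layer of type
$(m,i)$ with height in $I\cup I'$ has $m\leq\alpha_i$. Then there is a $u$ such
that the heights of $J+u$ lie in $I\cup I'$ and
\[
u+\sum_{i<N}q^{\alpha_i}\Z\,e_i\subset O(J).
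\]
\end{lemma}

\begin{proof}
The layers over $I\cup I'$ are invariant under each $q^{\alpha_i}e_i$, so it
suffices to find one $u\in O(J)$ with the required heights. Translate vertically
so that the two blocks chosen for $J$ fall on $I$ and $I'$. The layers at
non-central heights of a block are determined by its label and are invariant
under all $q^{n-1}e_i$. So the old and the new non-central layers agree, even
after a horizontal shift by a multiple of $q^{n-1}e_i$.

The heights of $J$ include at most one of the two centers. Suppose they include
one. If its block has none of the labels $a_n^i$, both the old and the new
central layer are empty. If the label is $a_n^i$, the new central layer has type
$(n,i)$, and the old one is empty or has type $(m,i)$ with $m\geq n$. There are
then two cases.

If $J$ contains a point of $S$ in the old central layer, then the range of $x_i$
on $J$ contains a multiple of $q^m$ and no other multiple of $q^n$. No horizontal
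shift is needed. Otherwise, shift by a multiple of $q^{n-1}e_i$ so that the range
of $x_i$ lies in $[1,2q^{n-1}]$. The window then contains no point of $S$ in the
new central layer either.
\end{proof}

Examples can be moved to higher dimensions by taking products. Let $F\subset\R$
be a non-periodic linearly repetitive Delone set, such as the Fibonacci set. It
satisfies (PW) and has positive uniform frequencies. The locater set of
$((x,y),R)$ in $\La\times F$ is the product of the locater sets of $(x,R)$ in
$\La$ and of $(y,R)$ in $F$. Hence $M_{\La\times F}\geq M_\La$, and $\La\times F$
inherits from $\La$ each of the following: non-periodicity, (PW), and failure of
uniform frequencies. It therefore suffices to prove Theorem \ref{thm:ex} for
$N=2$ and Theorem \ref{thm:ue}(b) for $N=3$.

In the planar example, a pattern which is too rare in the vertical direction by a
factor $7^j$ has a horizontal period which is short by the same factor.

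\begin{proof}[\bf Proof of Theorem \ref{thm:ex}]
Let $N=2$ and $q=7$. Choose integers $1\leq n_1<n_2<\cdots$ with
$7^{n_\ell}\geq2\varphi(7^{\ell+2})$, and put
\[
K_n=n-\sharp\{\ell\geq1\colon n_\ell<n\}.
\]
Then $K_0=0$, $K_n-K_{n-1}\in\{0,1\}$ and $n-K_n\to\infty$. The alphabet $A_n$
consists of the letters $j$ and $j^*$ with $0\leq j\leq K_n$, where $0^*$ is
identified with $0$. We call $j$ the {\em depth} of the letters $j$ and $j^*$,
and of any block carrying them. Write $\bar\jmath=\max(j-1,0)$ and define
\begin{align*}
\sigma_n(j)&=\bar\jmath\ \bar\jmath\ \bar\jmath\ \bar\jmath\ \bar\jmath\
\bar\jmath\ \bar\jmath&&(j\geq1),\\
\sigma_n(j^*)&=\bar\jmath\ \bar\jmath\ \bar\jmath\ \bar\jmath\ \bar\jmath\
(j+1)^*\ \bar\jmath&&(j\geq0),
\end{align*}
except that $(j+1)^*$ is replaced by $\bar\jmath$ if $j+1>K_{n-1}$. Put
$a_n^1=0$. As $\sigma_{n+1}(0)$ begins with $0$, layers of all types occur, and
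$\La_S$ is non-periodic. A block with label $0$ will be called a {\em $0$-block}.

\fact1 A layer of type $(m,1)$ with height in a principal block of generation $n$
and depth $j$ has $m\leq n-j$.

\smallskip
Indeed, the depth drops by at most one from a block to its child.

\fact2 If $j^*\in A_n$, then every $0$-block of generation at least $n+j$
contains a block of generation $n$ with label $j^*$.

\smallskip
Descend through $0$-blocks to generation $n+j$, and then take the sixth child $j$
times. The labels are $1^*,\dots,j^*$, because $i\leq K_n\leq K_{n+j-i}$ for
$i\leq j$.

\fact3 The depths of two consecutive blocks of the same generation are equal, or
they are $\bar\imath$ and $i+1$ in some order, for some $i\geq0$.

\smallskip
This is clear for children of the same block. The first and the last child of a
block of depth $j$ have label $\bar\jmath$, and the property is preserved when
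$j\mapsto\bar\jmath$ is applied to both depths. As any two blocks have a common
ancestor, Fact 3 follows by induction.

\fact4 Take two consecutive blocks of generation $n$, and let $j$ be the smaller
of their depths. Then every $0$-block of generation $n+j+4$ contains consecutive
principal blocks of generation $n$ with the same ordered pair of labels.

\smallskip
Suppose first that the parents of the two blocks coincide or have the same depth,
and call this depth $i$. Then $j=\bar\imath$, so $i\leq j+1$. The pair occurs in
$\sigma_{n+1}(i^*)$ away from the middle letter, and Fact 2 applies to
$i^*\in A_{n+1}$.

Otherwise the parents have depths $\bar\imath$ and $i+1$ by Fact 3. Here
$i+1\leq K_{n+1}$ and $i\leq j+2$. The word $\sigma_{n+2}(i^*)$ ends with
$\bar\imath\,(i+1)^*\,\bar\imath$, so it contains these two depths consecutively
in both orders. The labels of the first and last child of a block depend only on
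its depth, and these children are principal. So the required pair occurs in every
block of generation $n+2$ with label $i^*$, and Fact 2 applies again.

\fact5 Given $m$, let $M$ satisfy $M-1-K_M\geq m$. Then, in any block of
generation $M$, at least half of the blocks of generation $m$ are $0$-blocks.

\smallskip
Start in a $0$-block of generation at least $m$ and descend to generation $m$,
choosing children independently and uniformly. After a label $0$, a run of nonzero
labels is an initial part of a sequence $1^*,\dots,i^*,i-1,\dots,1$. If the final
label is nonzero, then for some $h\geq1$ the label at generation $m+h$ is $0$ and
the next $h$ labels are nonzero. This forces the first $\lceil(h+1)/2\rceil$ of
these $h$ steps to go to the sixth child. So the final label is nonzero with
probability at most
\[
\sum_{h\geq1}7^{-(h+1)/2}=\frac1{7-\sqrt7}<\frac14 .
\]
Now take any block of generation $M$. At least six of its children carry an
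unstarred letter $j\leq K_M$, possibly $0$. Each of these is a union of
$0$-blocks of generation $M-1-j\geq m$. Since $\frac67\cdot\frac34>\frac12$,
Fact 5 follows.

\smallskip
Let $J$ be a window of order $n$, and let $j$ be the smaller depth in its label
pair. By Facts 1 and 4, Lemma \ref{lem:window} applies with $\alpha_1=n-j$ inside
every $0$-block of generation $n+j+4$. By Fact 5,
\[
\dens(O(J))\geq\tfrac12\cdot7^{-(n+j+4)}\cdot7^{-(n-j)}=\tfrac12\,7^{-4}\cdot7^{-2n}.
\]
Thus $\La_S$ satisfies (PW) by Lemma \ref{lem:code}(b).

Finally, let $\ell\geq1$ and $n=n_\ell$, so that $n-K_n=\ell-1$ and $K_n\geq1$. By
Fact 2 some block of generation $n$ has label $(K_n)^*$. It is a sixth child and
hence principal. By Fact 1 it contains the height of no layer of type $(\ell,1)$.
So Lemma \ref{lem:code}(c) gives $M_{\La_S}(7^\ell+1)\geq\frac12 7^{n_\ell}$. For
$7^{\ell+1}\leq R\leq7^{\ell+2}$ we conclude that
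$M_{\La_S}(R)\geq\varphi(7^{\ell+2})\geq\varphi(R)$.
\end{proof}

In dimension three there are two horizontal directions, and we can arrange that
every large pattern has a very short period in at least one of them. This leaves
room for two different statistics in the vertical direction.

\begin{proof}[\bf Proof of Theorem \ref{thm:ue}(b)]
Let $N=3$ and $q=125$. Fix a word $d_1\dots d_{125}$ over $\{-2,-1,0,1,2\}$ in
which each letter occurs $25$ times, $d_1=d_{63}=d_{125}=0$, and all two-letter
words occur in $d_1\dots d_{62}$. (Write $0$, then the $25$ two-letter words, and
complete suitably.) Let $A_n=\{-n,\dots,n\}$, and let $[t]_n$ denote the point of
$A_n$ nearest to $t\in\Z$. Define
\[
\sigma_n(s)=[s+d_1]_{n-1}\cdots[s+d_{125}]_{n-1},\qquad a_n^1=n,\quad a_n^2=-n .
\]
The label of a child differs from that of its parent by at most $2$.

\fact1 Let $t\in A_n$. In any block of generation $3n$, a proportion of at least
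$5^{-2n}$ of the blocks of generation $n$ have label $t$.

\smallskip
Let $s$ be the label of the large block. By symmetry we may assume $s\geq t$. For
$n\leq j\leq3n$ put $s_j=\max(t,s-2(3n-j))$. Then $s_j\in A_j$, $s_{3n}=s$,
$s_n=t$ and $|s_j-s_{j-1}|\leq2$. At least a fifth of the letters of
$\sigma_j(s_j)$ equal $s_{j-1}$, which proves Fact 1.

\fact2 The labels $s,s'$ of two consecutive blocks of generation $n$ satisfy
$|s-s'|\leq4$. Moreover, there is a $t\in A_{n+1}$ such that $ss'$ occurs in
$\sigma_{n+1}(t)$ away from the middle letter.

\smallskip
The map $[\,\cdot\,]_n$ does not increase distances. This gives the inequality
for children of the same block. As $d_1=d_{125}=0$, the general case follows by
induction. For the second claim take $t=\lfloor(s+s')/2\rfloor$, which is within
$2$ of both $s$ and $s'$.

\fact3 Consider a layer with height in a principal block of generation $n$ with
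label $s$. If its type is $(m,1)$, then $3m\leq2n+s$. If its type is $(m,2)$, then
$3m\leq2n-s$.

\smallskip
Indeed, the block contains a block of generation $m$ with label $m$ or $-m$,
respectively, and this label differs from $s$ by at most $2(n-m)$.

\smallskip
By Fact 1 every letter of every $A_n$ occurs as a label. As $\sigma_{n+1}(\pm n)$
begins with $\pm n$, layers of all types occur, and $\La_S$ is non-periodic. Let
$J$ be a window of order $n$ with label pair $(s,s')$, and take $t$ from Fact 2.
By Facts 2 and 3, Lemma~\ref{lem:window} applies inside every block of generation
$n+1$ with label $t$, with
\[
\alpha_1=\lfloor(2n+s+4)/3\rfloor,\qquad\alpha_2=\lfloor(2n-s+4)/3\rfloor .
\]
We have $q^{\alpha_1+\alpha_2}\leq5^{4n+8}$. So Fact 1 gives
\[
\dens(O(J))\geq5^{-2(n+1)}\cdot q^{-(n+1)}\cdot5^{-(4n+8)}=5^{-13}\,q^{-3n},
\]
and $\La_S$ satisfies (PW) by Lemma \ref{lem:code}(b).

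It remains to show that uniform frequencies fail. Start in a block of generation
$M\geq4$ with label $M$, and descend by choosing children independently and
uniformly. Let $s_j$ be the label at generation $j$ and put $X_j=j-s_j\geq0$. Then
$X_M=0$ and $X_{j-1}\leq\max(X_j-1-d,0)$, where $d$ is uniformly distributed on
$\{-2,\dots,2\}$ and independent of $X_j$. Hence
\[
\mathbb E\,2^{X_{j-1}}\leq1+\tfrac15\big(2+1+\tfrac12+\tfrac14+\tfrac18\big)\,
\mathbb E\,2^{X_j}=1+\tfrac{31}{40}\,\mathbb E\,2^{X_j},
\]
and $\mathbb E\,2^{X_j}\leq5$ for all $j$ by induction. Markov's inequality yields
\[
\mathbb P(s_4\geq1)\geq\tfrac{11}{16},\qquad\mathbb P(s_3=-3)\leq\tfrac5{64}.
\]
If $s_4\geq1$, the children with $d=2$ are principal and have label $3$. So, among
the blocks of generation $3$ in our block, the proportion which are principal
with label $3$ is at least $\frac{11}{80}$. The random descent is symmetric under
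$s\mapsto-s$. In a block of generation $M$ with label $-M$ the same proportion is
therefore at most $\frac5{64}<\frac{11}{80}$.

Let $\Gamma$ be the set of points of $S$ in layers of type $(3,1)$. Both labels
$\pm M$ occur for every $M$. So there are arbitrarily large cubes in which
$\Gamma$ has density at least $\frac{11}{80}q^{-6}$, and others in which it has
density at most $\frac5{64}q^{-6}$. By Lemma \ref{lem:code}(c) and (FLC), $\Gamma$
is a finite disjoint union of locater sets. For at least one of them the
frequency does not exist.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} A. Besbes, M. Boshernitzan, D. Lenz, {\em Delone sets with finite
local complexity: Linear repetitivity versus positivity of weights}, Discrete
Comput. Geom. {\bf 49} (2013), 335--347; arXiv:1202.6023.

\bibitem{Bos} M. Boshernitzan, {\em A condition for unique ergodicity of minimal
symbolic flows}, Ergodic Theory Dynam. Systems {\bf 12} (1992), 425--428.

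\bibitem{Cas} J. Cassaigne, {\em Subword complexity and periodicity in two or
more dimensions}, in: Developments in Language Theory (Aachen, 1999), World
Scientific, 14--21.

\bibitem{DL} D. Damanik, D. Lenz, {\em A condition of Boshernitzan and uniform
convergence in the multiplicative ergodic theorem}, Duke Math. J. {\bf 133}
(2006), 95--123.

\bibitem{Du} F. Durand, {\em Linearly recurrent subshifts have a finite number of
non-periodic subshift factors}, Ergodic Theory Dynam. Systems {\bf 20} (2000),
1061--1078.

\bibitem{EKM} C. Epifanio, M. Koskas, F. Mignosi, {\em On a conjecture on
bidimensional words}, Theoret. Comput. Sci. {\bf 299} (2003), 123--150.

\bibitem{HKW} A. Haynes, H. Koivusalo, J. Walton, {\em A characterization of
linearly repetitive cut and project sets}, Nonlinearity {\bf 31} (2018),
515--539; arXiv:1503.04091.

\bibitem{KW} H. Koivusalo, J. Walton, {\em Cut and project sets with polytopal
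window II: linear repetitivity}, Trans. Amer. Math. Soc. {\bf 375} (2022),
5097--5149; arXiv:2012.00591.

\bibitem{LP} J. C. Lagarias, P. A. B. Pleasants, {\em Repetitive Delone sets and
quasicrystals}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 831--867.

\bibitem{LMS} J.-Y. Lee, R. V. Moody, B. Solomyak, {\em Pure point dynamical and
diffraction spectra}, Ann. Henri Poincar\'e {\bf 3} (2002), 1003--1018.

\bibitem{Len} D. Lenz, {\em Uniform ergodic theorems on subshifts over a finite
alphabet}, Ergodic Theory Dynam. Systems {\bf 22} (2002), 245--255.

\bibitem{QZ} A. Quas, L. Zamboni, {\em Periodicity and local complexity},
Theoret. Comput. Sci. {\bf 319} (2004), 229--240.

\bibitem{ST} J. W. Sander, R. Tijdeman, {\em The complexity of functions on
lattices}, Theoret. Comput. Sci. {\bf 246} (2000), 195--225.

\bibitem{Sol} B. Solomyak, {\em Nonperiodicity implies unique composition for
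self-similar translationally finite tilings}, Discrete Comput. Geom. {\bf 20}
(1998), 265--279.

\bibitem{Wal} J. Walton, {\em A characterisation of linear repetitivity for cut
and project sets with general polytopal windows}, arXiv:2301.06997.

\end{thebibliography}
\end{document}
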